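\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\DL}{\mathsf{DL}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\reldist}{\mathrm{rel}\text{-}\mathrm{dist}}
\newcommand{\hull}{\mathrm{hull}}
\newcommand{\MQ}{\mathrm{MQ}}
\newcommand{\SAMP}{\mathrm{Samp}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\title{Optimal one-sided relative-error testing of decision lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{relative-error} tester may query a Boolean function $f$ and sample from $f^{-1}(1)$, and its distances are normalized by $|f^{-1}(1)|$. Chen, Pires, Pitassi and Servedio showed that decision lists can be tested in this model with two-sided error, using $\tilde O(1/\eps)$ oracle calls adaptively or $\tilde O(1/\eps^2)$ calls non-adaptively.

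We give a \emph{one-sided} tester that makes $O(1/\eps)$ calls, which is optimal. We also give a one-sided \emph{non-adaptive} tester that makes $O(\log\log(1/\eps)/\eps)$ calls. Both bounds hold in the standard model as well, where they improve on the previous testers in the same way. The main tool is a dimension reduction theorem: if $f$ is $\eps$-far from a minor-closed class of $k$-juntas, then with high probability a random minor of $f$ on only $\mathrm{poly}(k,\log(1/\eps))$ variables is $\eps/2$-far from the class.
\end{abstract}

\section{Introduction}

\noindent{\bf Background.}
Decision lists, introduced by Rivest \cite{Riv87}, are among the basic classes in learning and in property testing. In the standard model, a tester queries $f:\zo^n\to\zo$ and has to tell whether $f$ is a decision list or differs from every decision list on an $\eps$ fraction of the cube. Diakonikolas et al.~\cite{DLM07} did this with $\tilde O(1/\eps^2)$ non-adaptive queries, and Bshouty \cite{Bsh20} with $\tilde O(1/\eps)$ adaptive queries. Both testers have two-sided error.

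\medskip\noindent{\bf Relative-error testing.}
The standard model cannot tell a very sparse function from the constant $0$. The relative-error model of \cite{CDH25} addresses this by dividing distances by $|f^{-1}(1)|$ and supplying the tester with random satisfying assignments. Efficient testers in this model are now known for conjunctions and decision lists \cite{CPPS25a}, juntas and their subclasses \cite{CPPS25b}, and DNF formulas \cite{CPPS26}.

\medskip\noindent{\bf The problem we consider.}
For conjunctions, Chen, Pires, Pitassi and Servedio \cite{CPPS25a} found a one-sided non-adaptive tester with the optimal $O(1/\eps)$ oracle calls. For decision lists they matched the standard-model bounds above, again with two-sided error, and proved an $\Omega(1/\eps)$ lower bound. To our knowledge these bounds have not been improved in either model. Bshouty and Haddad \cite{BH26} recently gave adaptive standard-model testers with $O(\psi+1/\eps)$ queries for several classes, where $\psi$ depends on the parameters of the class. For $k$-juntas they have $\psi=k2^k$, which exceeds $1/\eps$ at the value $k\approx\log(1/\eps)$ needed to approximate decision lists. This leaves the following question.
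\begin{center}
\fbox{\parbox{12cm}{\centering Are decision lists as easy to test as conjunctions, in number of\\ oracle calls, in type of error, and in adaptivity?}}
\end{center}

\subsection{Our results and techniques}

{\bf Results.} We answer yes on the first two counts, and yes up to a $\log\log(1/\eps)$ factor on the third. Throughout, $0<\eps\le 1/2$.

\begin{theorem}[Optimal relative-error testing]\label{thm:main}
Decision lists over $\zo^n$ have a one-sided adaptive $\eps$-relative-error tester that makes $O(1/\eps)$ calls to $\SAMP(f)$ and $\MQ(f)$.
\end{theorem}

\begin{theorem}[Non-adaptive relative-error testing]\label{thm:na}
Decision lists over $\zo^n$ have a one-sided non-adaptive $\eps$-relative-error tester that makes $O(1/\eps)$ calls to $\SAMP(f)$ and $O(\log\log(4/\eps)/\eps)$ calls to $\MQ(f)$.
\end{theorem}

\begin{theorem}[Standard-model testing]\label{thm:std}
In the standard model, decision lists have a one-sided adaptive $\eps$-tester with $O(1/\eps)$ queries, and a one-sided non-adaptive $\eps$-tester with $O(\log\log(4/\eps)/\eps)$ queries.
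\end{theorem}

The adaptive bounds are optimal even among two-sided testers, by \cite[Appendix~A]{CPPS25a} in the relative-error model and by \cite{BG22} in the standard model. We know of no earlier one-sided tester for decision lists, in either model, whose complexity is independent of $n$. All our testers for decision lists run in time $\mathrm{poly}(n,1/\eps)$.

The proofs rest on a statement that is not specific to decision lists. A \emph{minor} of $f$ is obtained by substituting a literal or a constant for each variable. In a \emph{random minor on $m$ variables}, each variable is independently replaced by a uniform element of $\{0,1,y_1,\bar y_1,\dots,y_m,\bar y_m\}$.

\begin{theorem}[Random minors preserve distance]\label{thm:minor}
There is an absolute constant $c$ with the following property. Let $k\ge1$, let $\cC$ be a nonempty minor-closed class of $k$-juntas, and let $m\ge c\,(k^{10}+\log^2(1/\eps))$. If $\dist(f,\cC)\ge\eps$, then a random minor $g$ of $f$ on $m$ variables has $\dist(g,\cC)\ge\eps/2$ with probability at least $0.97$.
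\end{theorem}

As a by-product, Corollary~\ref{cor:classes} gives one-sided non-adaptive standard-model testers for all such classes. For size-$s$ decision trees it uses $\tilde O(s/\eps)$ queries, a bound that \cite{Bsh20} obtained with adaptivity and two-sided error.

\medskip\noindent{\bf Techniques.}
Every minor of a decision list is a decision list, so testing a minor in place of $f$ cannot cause a false rejection. By Theorem~\ref{thm:minor}, a random minor on $m=\mathrm{polylog}(1/\eps)$ variables retains the distance. It is essential that $m$ is this small, because we then test the minor with $O(1/\eps+m^3)$ adaptive queries or with $O(\log m/\eps)$ uniformly random queries. A union bound over decision lists would lose a further factor of $\log(1/\eps)$ in the second bound. We avoid the loss by showing that the layers of any list consistent with the data are essentially forced.

In the relative-error model, the satisfying assignments of a decision list fill at least half of some subcube. Their union with a suitable translate is the whole subcube. We test that this union is close to a subcube, using three rotating choices of translate so that one of them always works for a decision list. We then turn samples from the union into a random minor of $f$ restricted to that subcube.

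Several ingredients come from earlier work. From \cite{CPPS25a} we take the conjunction tester, the use of coordinates on which samples agree, and the plan of separating a conjunction from a dense decision list. Random partitions of the variables go back to \cite{FKR04,DLM07}, and the testers of \cite{Bsh20,BH26} collapse blocks into single variables after first locating the influential blocks. Dachman-Soled and Servedio \cite{DS11} used closure under identification and negation of variables to put testers into a canonical form. De, Mossel and Neeman \cite{DMN19} gave a query-based reduction of junta correlation to few coordinates. Lemma~\ref{lem:moments}(a) is a version of the hypercontractive sampling lemma of \cite{ABP24}, and Lemma~\ref{lem:side} is the observation behind Rivest's greedy algorithm \cite{Riv87}.

We do not know whether the $\log\log$ factor in the non-adaptive bounds is necessary.

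\medskip\noindent{\bf Organization.}
Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:minor} proves Theorem~\ref{thm:minor}. Section~\ref{sec:small} treats decision lists on few variables and deduces Theorem~\ref{thm:std}. Section~\ref{sec:rel} proves Theorems~\ref{thm:main} and~\ref{thm:na}.

\section{Notation, Definitions, and Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are base $2$, and $\bar b=1-b$. We write $\mu$ for the uniform measure on the ambient cube and $\cU_X$ for the uniform distribution on $X$. Norms and inner products are taken with respect to $\mu$, and $\|\cdot\|=\|\cdot\|_2$. The characters are $\chi_T(x)=(-1)^{\sum_{i\in T}x_i}$, and $w=\sum_T\hat w(T)\chi_T$. A \emph{$k$-junta} is a function that depends on at most $k$ coordinates. A \emph{$b$-point} of a function is a point where its value is $b$.

A \emph{subcube} is obtained by fixing some coordinates and leaving the others \emph{free}. For $X\neq\emptyset$, $\hull(X)$ is the smallest subcube containing $X$. A \emph{side} of a subcube $K$ is a nonempty set of the form $K\cap\{x:x_i=\xi\}$, so it is either $K$ or half of $K$. Every side of $\hull(X)$ meets $X$. Two points of $K$ are \emph{antipodal} if they differ in every free coordinate of $K$, and every side of $K$ contains one of them. For subcubes $K\subseteq Q$, a \emph{neighbor of $K$ in $Q$} is a subcube $K^{\oplus i}$ obtained from $K$ by flipping a coordinate $i$ that is fixed in $K$ and free in $Q$.

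A \emph{substitution with $m$ variables} is a map $\phi:\zo^m\to\zo^n$ of the form
\[
\phi(y)_i=a_i\oplus y_{\pi(i)},\qquad a\in\zo^n,\quad \pi:[n]\to\{0,1,\dots,m\},\quad y_0:=0 .
\]
We call $\pi(i)$ the \emph{bucket} of $i$. The minors of $f$ are the functions $f\circ\phi$, and a random minor corresponds to uniform and independent $a$ and $\pi$. A class, which may contain functions of any number of variables, is \emph{minor-closed} if it contains all minors of its members.

\subsection{Background on testing and cited results}

Let $F=f^{-1}(1)$. We set $\dist(f,h)=\mu(F\triangle h^{-1}(1))$ and, when $F\ne\emptyset$, $\reldist(f,h)=|F\triangle h^{-1}(1)|/|F|$. The distance to a class is the minimum over its members on the same domain. A standard-model tester has the query oracle $\MQ(f)$. A relative-error tester also has $\SAMP(f)$, which returns a uniform element of $F$.

A \emph{one-sided} $\eps$-tester accepts every member of the class with probability $1$, and rejects with probability at least $2/3$ when the relevant distance is at least $\eps$. A tester is \emph{non-adaptive} if its queries depend only on its coins and its samples, as in \cite{CPPS25a}.

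We use the conjunction tester of \cite{CPPS25a} as a black box, identifying a set with its indicator function.

\begin{theorem}[{\cite[Theorem 1 and Sections 3.6, 4.4.1]{CPPS25a}}]\label{thm:conj}
There is a non-adaptive algorithm {\sc Conj-Test} that, given $\gamma>0$, receives $O(1/\gamma)$ sample points, makes $O(1/\gamma)$ membership queries to a nonempty set $G\subseteq\zo^n$, and behaves as follows.
\begin{enumerate}
\item[(a)] If all the sample points lie in a subcube contained in $G$, it always accepts.
\item[(b)] Suppose that $G$ has relative distance more than $\gamma$ from every conjunction, and that the sample points are independent draws from a distribution giving each point of $G$ probability at least $1/(20|G|)$. Then it rejects with probability at least $0.9$.
\end{enumerate}
\end{theorem}

We also use two forms of hypercontractivity \cite[Chapters 9 and 10]{OD14}. Let $x,x'$ be uniform and $\rho$-correlated, with $\rho\in[-1,1]$. Let $U\ge0$, and let $v$ have degree at most $d$. Then
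\begin{equation}\label{eq:hc}
\E[U(x)U(x')]\le\|U\|_{1+|\rho|}^2\qquad\text{and}\qquad \|v\|_q\le(q-1)^{d/2}\|v\|\quad(q\ge2).
\end{equation}
For negative $\rho$, the first bound follows from the two-function inequality by complementing $x'$.

\subsection{Basics about decision lists}

A decision list is a sequence of rules, each a literal together with an output bit, followed by a default bit. Its value at $x$ is the output of the first rule whose literal $x$ satisfies, or the default if there is none. We write $\DL$ for this class and $\DL_k$ for the lists with at most $k$ rules. We use the following elementary facts.
\begin{itemize}
\item Both $\DL$ and $\DL_k$ are minor-closed, and $\DL_k$ consists of $k$-juntas.
\item Every decision list is $2^{-k}$-close to $\DL_k$: remove repeated variables and truncate.
\item If $Q_0\supseteq\dots\supseteq Q_j$ are subcubes and $Q_0$ is the whole cube, then any function that is constant on each $Q_i\setminus Q_{i+1}$ and on $Q_j$ is a decision list.
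\item Whether some decision list is consistent with given labeled points can be decided in polynomial time \cite{Riv87}.
\end{itemize}

\begin{lemma}\label{lem:side}
Let $h\in\DL$ and let $K$ be the hull of a nonempty set of $b$-points of $h$. Then $h\equiv b$ on some side of $K$. In particular, $K$ is not the hull of a set of $\bar b$-points of $h$.
\end{lemma}
\begin{proof}
Take the first rule whose literal is satisfied somewhere in $K$. Then $h$ is constant on the side of $K$ where that literal holds. If there is no such rule, $h$ is constant on $K$. The constant is $b$ because every side of $K$ contains a $b$-point. For the last claim, every side of a hull of $\bar b$-points contains a $\bar b$-point.
\end{proof}

The next lemma says that a few labels around a subcube almost determine a layer of the list.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $h\in\DL$, let $Q$ be a subcube containing a $b$-point of $h$, and let $H=\hull(Q\cap h^{-1}(b))$. Let $K\subseteq H$ be a subcube such that every side of every neighbor of $K$ in $Q$ contains a $\bar b$-point of $h$. Then one of the following holds:
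\begin{enumerate}
\item[(i)] $H=K$, and so $h\equiv\bar b$ on $Q\setminus K$;
\item[(ii)] $h\equiv b$ on $K$, and $H=K\cup K'$ for some neighbor $K'$ of $K$ in $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:side}, $h\equiv b$ on a side $D=H\cap\{x_p=\xi\}$. If $D$ met a neighbor $K'\subseteq H$, then $D\cap K'$ would be a side of $K'$ with no $\bar b$-point. So $D$ is disjoint from all such neighbors.

Suppose $H\ne K$, and let $i$ be any coordinate that is free in $H$ and fixed in $K$. Then $K^{\oplus i}\subseteq H$, so $x_p=\bar\xi$ throughout $K^{\oplus i}$. If $p\neq i$, then $x_p=\bar\xi$ throughout $K$ as well. Since $D\neq\emptyset$, the coordinate $p$ is then free in $H$ and $K^{\oplus p}\subseteq D$, a contradiction. Hence $i=p$ is the only such coordinate. It follows that $H=K\cup K^{\oplus p}$ and $D=K$.
\end{proof}

\section{Random minors preserve distance}\label{sec:minor}

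In this section $\phi=(a,\pi)$ is a random substitution with $m$ variables, and $\tilde w=w\circ\phi$.

\subsection{Intuition}

Even the mean of $\tilde f$ can fluctuate by $1/\mathrm{poly}(m)$, which is far more than $\eps$. We therefore work with $w=f-h^*$, where $h^*$ is a member of $\cC$ closest to $f$. All fluctuations are then measured against $\|w\|^2=\dist(f,\cC)$. We show that $\tilde w$ has about the same norm as $w$, and that a junta can correlate with $\tilde w$ only through a few influential coordinates of $w$. These coordinates fall into distinct buckets, so a good approximator of $\tilde f$ can be lifted to an approximator of $f$ that beats $h^*$.

\subsection{Two moment bounds}

\begin{lemma}\label{lem:moments}
\begin{enumerate}
\item[(a)] If $\mu(X)=\delta>0$ and $2\ln(1/\delta)\le\sqrt m$, then $\mu(\phi^{-1}(X))$ has mean $\delta$ and variance at most $8\delta^2\ln(1/\delta)/\sqrt m$.
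\item[(b)] If $v$ has degree at most $d$ and $4d\le\sqrt m$, then $\E\|\tilde v\|^4\le5\|v\|^4$.
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $y,y'$, the points $\phi(y)$ and $\phi(y')$ are uniform and $\rho$-correlated, where
$\rho=\frac1{m+1}\sum_{\ell=0}^m(-1)^{y_\ell\oplus y'_\ell}$.
This gives the mean in (a). By \eqref{eq:hc}, every $U\ge0$ satisfies
\begin{equation}\label{eq:two}
\E_\phi\Big[\big(\E_y\tilde U(y)\big)^2\Big]\le\E_{y,y'}\|U\|_{1+|\rho|}^2 .
\end{equation}
For uniform $y,y'$, the variable $|\rho|$ is distributed as the absolute value of an average of $m+1$ independent uniform signs. So $\E\rho^2\le1/m$ and $\E e^{2\lambda|\rho|}\le2e^{2\lambda^2/m}$. Using $e^z\le1+ze^z$ and Cauchy--Schwarz, we get
\begin{equation}\label{eq:mgf}
\E e^{\lambda|\rho|}\le1+4\lambda/\sqrt m\qquad\text{for }0\le\lambda\le\sqrt m .
\end{equation}
For (a), take $U=\mathbf 1_X$. Then $\|U\|_{1+|\rho|}^2=\delta^{2/(1+|\rho|)}\le\delta^2e^{2|\rho|\ln(1/\delta)}$. For (b), take $U=v^2$. Then
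\[
\|U\|_{1+|\rho|}^2=\|v\|_{2+2|\rho|}^4\le(1+2|\rho|)^{2d}\|v\|^4\le e^{4d|\rho|}\|v\|^4 .
\]
Both claims now follow from \eqref{eq:two} and \eqref{eq:mgf}.
\end{proof}

\subsection{Correlation of a minor with juntas}

\begin{lemma}\label{lem:corr}
Let $c_1$ be a large enough absolute constant, let $d\ge1$, let $\theta=1/(c_1d^4)$, and let $m\ge1/\theta$. Let $w:\zo^n\to\mathbb R$, and let $J\subseteq[n]$ contain every $i$ with
$\sum_{T\ni i,\,|T|\le d}\hat w(T)^2>\theta\|w\|^2$.
Put $w_J=\sum_{T\subseteq J,\,|T|\le d}\hat w(T)\chi_T$. Then, with probability at least $0.99$, every $d$-junta $u:\zo^m\to\mathbb R$ satisfies
\[
|\langle\tilde w-\tilde w_J,u\rangle|\le\|w\|\,\|u\|/20 .
\]
\end{lemma}
\begin{proof}
Assume $\|w\|=1$. Let $\pi[T]\subseteq[m]$ be the set of nonzero buckets that receive an odd number of elements of $T$. Then $\chi_T\circ\phi=\chi_T(a)\chi_{\pi[T]}$, so sets with $|\pi[T]|>d$ contribute nothing to the inner product.

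Call $T$ \emph{outer} if $|T|\le d$ and $T\not\subseteq J$, and in that case let $i(T)=\min(T\setminus J)$. For $\ell\in[m]$, let $\cT_\ell$ consist of the outer sets $T$ with $T\cap\pi^{-1}(\ell)=\{i(T)\}$. Call $T$ \emph{bad} if it is outer and lies in no $\cT_\ell$, or if $|T|>d\ge|\pi[T]|$. Let $r_\ell$ and $r_{\rm bad}$ be the parts of the Fourier expansion of $w$ on $\cT_\ell$ and on the bad sets. Then
\[
\langle\tilde w-\tilde w_J,u\rangle=\langle\tilde r_{\rm bad},u\rangle+\sum_{\ell=1}^m\langle\tilde r_\ell,u\rangle .
\]
Every character of $\tilde r_\ell$ involves $y_\ell$. Thus $\langle\tilde r_\ell,u\rangle=0$ unless $u$ depends on $y_\ell$, and
\begin{equation}\label{eq:split}
|\langle\tilde w-\tilde w_J,u\rangle|\le\Big(\|\tilde r_{\rm bad}\|+d\max_\ell\|\tilde r_\ell\|\Big)\|u\| .
\end{equation}

\emph{The bad sets.} An outer set is bad with probability at most $d/m$. For $|T|>d$, reveal the buckets of all but $d+1$ elements of $T$, and let $B$ be the set of nonzero buckets hit an odd number of times so far. If $|B|\ge2d+2$, then $|\pi[T]|>d$. Otherwise, except with probability $(d+1)(3d+2)/m\le10d^2/m$, the last $d+1$ elements land in distinct buckets outside $B\cup\{0\}$, and again $|\pi[T]|>d$. For fixed $\pi$ and $y$ the point $\phi(y)$ is uniform, so
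\[
\E\|\tilde r_{\rm bad}\|^2=\E_\pi\|r_{\rm bad}\|^2\le10d^2/m .
\]

\emph{The buckets.} Let $p_i$ be the sum of $\hat w(T)^2$ over outer sets with $i(T)=i$. Then $p_i\le\theta$ and $\sum_ip_i\le1$. Fix $\ell$ and condition on $I=\pi^{-1}(\ell)$, which determines $\cT_\ell$. We can write $r_\ell=\sum_{i\in I}\chi_{\{i\}}v_i$, where $v_i$ has degree at most $d$, depends only on coordinates outside $I$, and has $\|v_i\|^2\le p_i$.

Condition also on $a_I$, and put $v=\sum_{i\in I}(-1)^{a_i}v_i$. Then $\tilde r_\ell(y)=(-1)^{y_\ell}\tilde v(y)$. On the coordinates outside $I$, the map $\phi$ is a random substitution with $m-1$ variables. So Lemma~\ref{lem:moments}(b) gives $\E[\|\tilde r_\ell\|^4\mid I,a_I]\le5\|v\|^4$. Next,
\[
\E_{a_I}\|v\|^4=\Big(\sum_{i\in I}\|v_i\|^2\Big)^2+2\sum_{i\ne j}\langle v_i,v_j\rangle^2\le3\Big(\sum_{i\in I}p_i\Big)^2 .
\]
Summing over $\ell$ and averaging over $\pi$, we obtain
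\[
\E\sum_\ell\|\tilde r_\ell\|^4\le15\Big(\sum_ip_i^2+\frac1m\Big)\le30\theta .
\]

By Markov's inequality, with probability at least $0.99$ we have both $\|\tilde r_{\rm bad}\|^2\le2000d^2/m$ and $\max_\ell\|\tilde r_\ell\|^4\le6000\theta$. For large $c_1$, each of the two terms in the parentheses of \eqref{eq:split} is then at most $1/40$.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Let $h^*\in\cC$ be closest to $f$. Put $w=f-h^*$ and $\delta=\|w\|^2=\dist(f,\cC)\ge\eps$. Let $d=2k$, and let $J$ consist of the relevant coordinates of $h^*$ together with the coordinates required by Lemma~\ref{lem:corr}. Then $|J|\le k+d/\theta=O(k^5)$. For large $c$, each of the following holds with probability at least $0.99$:
\begin{enumerate}
\item $0.95\delta\le\|\tilde w\|^2\le1.05\delta$, by Lemma~\ref{lem:moments}(a) with $X=\{f\ne h^*\}$ and Chebyshev's inequality;
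\item the conclusion of Lemma~\ref{lem:corr};
\item $\pi$ maps $J$ injectively into $[m]$, which fails with probability at most $|J|^2/m$.
\end{enumerate}
Fix $\phi$ satisfying all three. Suppose that some $h\in\cC$ has $\dist(\tilde f,h)<\delta/2$. The function $u=h-\tilde h^*$ is a $d$-junta with $\|\tilde w-u\|^2=\dist(\tilde f,h)<\delta/2$. In particular $\|u\|\le2\sqrt\delta$.

For $z\in\zo^{[m]\setminus\pi(J)}$, define $\psi_z:\zo^n\to\zo^m$ as follows. Coordinate $\pi(i)$ of $\psi_z(x)$ is $x_i\oplus a_i$ for $i\in J$, and the other coordinates are given by $z$. This is a substitution, so $h\circ\psi_z\in\cC$. Since $\phi(\psi_z(x))$ agrees with $x$ on $J$, we have $\tilde h^*\circ\psi_z=h^*$ and $\tilde w_J\circ\psi_z=w_J$. Hence $f-h\circ\psi_z=w-u\circ\psi_z$.

The function $u\circ\psi_z$ depends on at most $d$ coordinates, all in $J$. So its inner products with $w$ and with $w_J$ are equal. Also, $\psi_z(x)$ is uniform when $x$ and $z$ are. The optimality of $h^*$ now gives
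\[
\delta\le\E_z\|w-u\circ\psi_z\|^2=\delta-2\langle\tilde w_J,u\rangle+\|u\|^2 .
\]
Therefore
\[
\|\tilde w-u\|^2=\|\tilde w\|^2-2\langle\tilde w-\tilde w_J,u\rangle+\big(\|u\|^2-2\langle\tilde w_J,u\rangle\big)\ge0.95\delta-0.2\delta>\delta/2,
\]
a contradiction.
\end{proof}

\begin{corollary}\label{cor:dl}
There is an integer $m(\eps)=O(\log^{10}(1/\eps))$, with $m(\eps)+1$ a power of two, such that the following holds. If $\dist(f,\DL)\ge\eps$, then a random minor $g$ of $f$ on $m(\eps)$ variables has $\dist(g,\DL)\ge\eps/4$ with probability at least $0.97$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:minor} to $\DL_k$ with $k=\lceil\log(4/\eps)\rceil$, and use $\dist(g,\DL)\ge\dist(g,\DL_k)-2^{-k}$.
\end{proof}

\begin{corollary}\label{cor:classes}
Let $\cC$ be a nonempty minor-closed class of $k$-juntas with $M$ members on $\zo^k$. Then $\cC$ has a one-sided non-adaptive standard-model $\eps$-tester with $O\big((\log M+k\log(k\log(2/\eps)))/\eps\big)$ queries.
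\end{corollary}
\begin{proof}
Take a random minor $g$ as in Theorem~\ref{thm:minor}, with $m$ as small as the theorem allows. Query $g$ at $O(\log(m^kM)/\eps)$ uniform points, and accept if some member of $\cC$ is consistent with the answers. If $f\in\cC$, then $g$ is such a member. If $\dist(g,\cC)\ge\eps/2$, a union bound over the at most $m^kM$ members on $\zo^m$ shows that with probability $0.9$ none is consistent.
\end{proof}

\section{Testing decision lists on few variables}\label{sec:small}

\begin{theorem}\label{thm:small}
Let $m\ge2$. The following standard-model testers for $g:\zo^m\to\zo$ exist. Each always accepts decision lists, and rejects with probability at least $0.95$ if $\dist(g,\DL)\ge\eps$.
\begin{enumerate}
\item[(a)] An adaptive tester that makes $O(1/\eps+m^3)$ queries.
\item[(b)] A tester that queries $O(\log m/\eps)$ independent uniform points.
\end{enumerate}
\end{theorem}

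Both testers reject exactly when no decision list is consistent with the answers they have received. Completeness is thus automatic, and from now on we assume $\dist(g,\DL)\ge\eps$.

\subsection{The adaptive tester}

The tester peels off one layer of the list at a time. It uses the following procedure, which requires that a $b$-point of $g$ in the subcube $Q$ has already been queried.

\begin{quote}
{\sc Close}$(Q,b)$: Let $K$ be the hull of all $b$-points in $Q$ queried so far. Query an antipodal pair in each neighbor of $K$ in $Q$. If all these answers are $\bar b$, return $K$. Otherwise start again.
\end{quote}
Each restart enlarges $K$, so a call makes at most $2m(m+1)$ queries. On return, every side of every neighbor of $K$ in $Q$ contains a queried $\bar b$-point.

\medskip\noindent{\bf Algorithm 1.}
Query any point, let $b_0$ be its value, and let $Q_0=\zo^m$. For $j=0,1,2,\dots$ do the following.
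\begin{enumerate}
\item Set $K=\text{\sc Close}(Q_j,b_j)$.
\item Query $N_j=\lceil20(j+1)2^{-j}/\eps\rceil$ uniform points of $Q_j$. Leave the loop if those in $K$ all have value $b_j$ and those outside $K$ all have value $\bar b_j$.
\item Set $Q_{j+1}=\text{\sc Close}(Q_j,b_j)$ and $b_{j+1}=\bar b_j$. Leave the loop if $j\ge1$ and $Q_{j+1}=Q_j$.
\end{enumerate}
After the loop, query $\lceil10/\eps\rceil$ uniform points of $\zo^m$. Accept if and only if some decision list is consistent with all answers.

\begin{proof}[Proof of Theorem~\ref{thm:small}(a)]
Whenever step 3 is executed, $Q_{j+1}$ contains a queried $\bar b_j$-point. To see this, note that step 2 found a $\bar b_j$-point in $K$ or a $b_j$-point outside $K$. In the first case we use $K\subseteq Q_{j+1}$. In the second case $Q_{j+1}$ contains a neighbor of $K$, in which step 1 queried a $\bar b_j$-point.

This shows that the next call to {\sc Close} is legal. It also excludes alternative (ii) when Lemma~\ref{lem:rigid} is applied to $Q_{j+1}\subseteq Q_j$. Hence
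\begin{equation}\label{eq:forced}
\text{every consistent decision list equals $\bar b_j$ on $Q_j\setminus Q_{j+1}$.}
\end{equation}

If round $j$ is reached, then $\mu(Q_j)\le2^{1-j}$, so $j\le m+1$. The calls to {\sc Close} therefore cost $O(m^3)$ queries in total, and $\sum_jN_j\le80/\eps+m+2$.

If the loop ends in step 3, then $Q_j$ is both a hull of queried $0$-points and a hull of queried $1$-points. By Lemma~\ref{lem:side} the algorithm rejects.

It remains to consider an exit in step 2. After step 1 of round $j$, let $h_j$ be the decision list equal to $\bar b_i$ on $Q_i\setminus Q_{i+1}$ for $i<j$, to $\bar b_j$ on $Q_j\setminus K$, and to $b_j$ on $K$. The set $X_j=\{g\ne h_j\}$ has measure at least $\eps$. If $\mu(X_j\cap Q_j)\ge\eps/2$, then step 2 leaves the loop with probability at most
\[
\exp\big(-N_j\eps/(2\mu(Q_j))\big)\le e^{-5(j+1)} .
\]
These bounds sum to less than $0.01$. So, except with probability $0.01$, an exit in step 2 occurs only when $\mu(X_j\setminus Q_j)\ge\eps/2$. In that case the final queries hit $X_j\setminus Q_j$ with probability at least $1-e^{-5}$. By \eqref{eq:forced}, every consistent list agrees with $h_j$ outside $Q_j$, so after such a hit there is no consistent list.
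\end{proof}

\subsection{The non-adaptive tester}

Here the chain of subcubes appears only in the analysis, where it is defined from $g$ alone. We first need a lemma for the case in which a layer of $g$ is too spread out to resemble a subcube.

\begin{lemma}\label{lem:hull}
Let $A\subseteq\zo^m$, and let $K$ be a subcube with $|K|\le|A|/4$. Suppose that, in each fixed coordinate of $K$, at most a $1/100$ fraction of $A$ disagrees with $K$. Let $x^1,\dots,x^t$ be independent and uniform in $A$, where $t=\lceil c_2\log m\rceil$ and $c_2$ is a large constant. Then with probability at least $0.99$,
\[
|\hull(K\cup\{x^1,\dots,x^t\})|\ge4|A| .
\]
\end{lemma}
\begin{proof}
Call the tuple $(x^1,\dots,x^t)$ \emph{typical} if, in each fixed coordinate of $K$, at most $t/20$ of its points disagree with $K$. By a Chernoff bound and a union bound, it is typical with probability at least $0.995$.

Let $\nu$ be the number of fixed coordinates in which some point disagrees with $K$, and let $\lambda=\log(|A|/|K|)\ge2$. The hull has size $2^\nu|K|$, so the conclusion fails only if $\nu<\lambda+2$. A typical tuple is specified by its free coordinates, by the $\nu$ coordinates with a disagreement, and by the set of disagreeing points in each of these. The binary entropy of $1/20$ is less than $0.29$, and $m\le2^{t/25}$. So the number of typical tuples with a given $\nu$ is at most
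\[
|K|^t\big(m\,2^{0.29t}\big)^\nu\le|K|^t\,2^{t\nu/3} .
\]
Each tuple has probability at most $|A|^{-t}$. The probability of a typical tuple with $\nu<\lambda+2$ is thus at most
\[
\sum_{\nu<\lambda+2}2^{t(\nu/3-\lambda)}\le2\cdot2^{-2t(\lambda-1)/3}\le2\cdot2^{-2t/3}\le0.005 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(b)]
The tester queries two independent uniform samples $S_1,S_2$, each of size $\lceil c_3\log m/\eps\rceil$ for a large constant $c_3$.

\smallskip\emph{The chain.}
Let $\tau=\eps/200$, $b_j=j\bmod2$ and $Q_0=\zo^m$. Given $Q_j$, put $A_j=Q_j\cap g^{-1}(b_j)$. If $\mu(A_j)\ge\eps/2$, define a subcube $K_j\subseteq Q_j$ by fixing coordinate $i$ to $\xi$ whenever $\mu(A_j\cap\{x_i\ne\xi\})<\tau$, and leaving the other coordinates free. Stop if one of the following holds:
\[
\text{(I) }\mu(A_j)<\eps/2;\qquad\text{(II) }j\ge1\text{ and }K_j=Q_j;\qquad\text{(III) }\mu(K_j)<\mu(A_j)/4 .
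\]
Otherwise set $Q_{j+1}=K_j$. The chain stops at some index $r\le m+1$.

For $j\le r$, let $h_j$ be the decision list equal to $\bar b_i$ on $Q_i\setminus Q_{i+1}$ for $i<j$, and to $\bar b_j$ on $Q_j$. Let $X_j=\{g\ne h_j\}$, so that $\mu(X_j)\ge\eps$.

\smallskip\emph{The sets to be hit.}
Consider the following $O(m^3)$ sets:
\begin{enumerate}
\item[(W1)] $A_j\cap\{x_i=\xi\}$, for $j\le r$, $i\in[m]$ and $\xi\in\zo$;
\item[(W2)] $D\setminus A_j$, for $j<r$ and $D$ a side of a neighbor of $K_j$ in $Q_j$;
\item[(W3)] $X_{j+1}\setminus K'$, for $j<r$ and $K'$ a neighbor of $K_j$ in $Q_j$;
\item[(W4)] $X_r\setminus Q_r$.
\end{enumerate}
With probability at least $0.99$, $S_1$ hits each of these sets that has measure at least $\tau$. Assume that it does. By (W1),
\begin{equation}\label{eq:contains}
K_j\subseteq\hull(S_1\cap A_j)\qquad\text{whenever $K_j$ is defined.}
\end{equation}

For $j<r$, a neighbor $K'$ of $K_j$ in $Q_j$ has $\mu(K')=\mu(K_j)\ge\eps/8$ and $\mu(A_j\cap K')<\tau$. So each set in (W2) has measure at least $\eps/16-\tau\ge\tau$. Since $X_{j+1}\cap K'=A_j\cap K'$, each set in (W3) has measure at least $\eps-\tau\ge\tau$. Thus all sets in (W2) and (W3) are hit.

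\smallskip\emph{The layers are forced.}
Let $h$ be any decision list consistent with $S_1$. We claim that for all $j<r$,
\begin{equation}\label{eq:layers}
\hull(Q_j\cap h^{-1}(b_j))=Q_{j+1},\qquad\text{and}\qquad h=h_{j+1}\text{ outside }Q_{j+1}.
\end{equation}
By induction we may assume that $h=h_j$ outside $Q_j$, which is vacuous for $j=0$. By \eqref{eq:contains} and (W2), Lemma~\ref{lem:rigid} applies to $K_j\subseteq Q_j$ with $b=b_j$. Under alternative (ii), $h$ would agree with $h_{j+1}$ everywhere outside a single neighbor $K'$. It would then err at the point of $S_1$ in $X_{j+1}\setminus K'$. So alternative (i) holds, and this gives \eqref{eq:layers}.

\smallskip\emph{The last step.}
In case (I), $X_r\cap Q_r=A_r$, so the set (W4) has measure more than $\eps/2$ and is hit. Since $h=h_r$ outside $Q_r$, the list $h$ errs on $S_1$, a contradiction.

In case (II), $Q_r$ is a hull of $b_{r-1}$-points of $h$ by \eqref{eq:layers}, and a hull of $b_r$-points of $h$ by \eqref{eq:contains}. This contradicts Lemma~\ref{lem:side}. So in cases (I) and (II) no list is consistent with $S_1$.

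In case (III) we have $\mu(A_r)\ge\eps/2$. The pair $A_r,K_r$ satisfies the hypotheses of Lemma~\ref{lem:hull}, because $\tau/\mu(A_r)\le1/100$. With probability at least $0.99$, $S_1$ contains $t$ draws from $A_r$, and the first $t$ of them are independent and uniform in $A_r$. By Lemma~\ref{lem:hull} and \eqref{eq:contains}, except with a further probability $0.01$, the subcube $L=\hull(S_1\cap A_r)\subseteq Q_r$ has $\mu(L)\ge4\mu(A_r)$.

Each of the at most $2m$ sides $D$ of $L$ then has $\mu(D\setminus A_r)\ge\mu(A_r)\ge\eps/2$. With probability at least $0.99$, $S_2$ hits all of these sets. In that event $L$ is a hull of queried $b_r$-points, and each of its sides contains a queried $\bar b_r$-point. By Lemma~\ref{lem:side} no list is consistent. The total failure probability is at most $0.04$.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:std}]
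Choose a random minor $g$ of $f$ on $m=m(\eps)$ variables, and run a tester from Theorem~\ref{thm:small} on $g$ with parameter $\eps/4$. Each query to $g$ is one query to $f$. If $f\in\DL$, then $g\in\DL$ and the tester accepts. If $\dist(f,\DL)\ge\eps$, then by Corollary~\ref{cor:dl} it rejects with probability at least $0.92$. The query bounds follow from $m^3=O(1/\eps)$ and $\log m=O(\log\log(4/\eps))$.
\end{proof}

\section{A relative-error testing algorithm for decision lists}\label{sec:rel}

\subsection{The algorithm}

Let $F=f^{-1}(1)$. For $d\in\zo^n$, define $G_d=F\cup(F\oplus d)$. Membership in $G_d$ is decided by two queries to $f$. Let $\cD_d$ be the distribution that draws $z\sim\SAMP(f)$ and outputs $z$ or $z\oplus d$, each with probability $1/2$. It is supported on $G_d$, and
\begin{equation}\label{eq:D}
|F|\le|G_d|\le2|F|,\qquad\frac1{2|G_d|}\le\cD_d(x)\le\frac1{|F|}\quad\text{for all }x\in G_d .
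\end{equation}

If $f$ is a decision list, then $f\equiv1$ on a side of the hull of the samples. A vector $d$ that flips the coordinate defining this side makes $G_d$ cover the hull. The difficulty is that $d$ must be independent of the samples used to test $G_d$. Since two samples suffice to exhibit the coordinate, we can split the samples into three batches and set one batch aside.

Let $m=m(\eps/4)=2^s-1$ be given by Corollary~\ref{cor:dl}. Let $t$ be the least odd integer with $2^t\ge300(s+1)$, and let
\[
\gamma=\min\Big\{\frac\eps8,\ \frac1{1000\,t(s+1)}\Big\}.
\]
Let $\mathcal A$ be either tester from Theorem~\ref{thm:small}.

\medskip\noindent{\bf Algorithm 2.}
\begin{description}
\item[Step 0: Choose three translates.] Draw three batches $S_1,S_2,S_3$ from $\SAMP(f)$, each large enough for two runs of {\sc Conj-Test} with parameter $\gamma$. For $j\in\{1,2,3\}$, let $d_j$ be the indicator vector of the coordinates on which the points of the \emph{other two} batches do not all agree.

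\item[Step 1: Is some $G_{d_j}$ close to a subcube?] For each $j$, run {\sc Conj-Test} twice on $G_{d_j}$ with parameter $\gamma$, using the points of $S_j$ to generate its samples from $\cD_{d_j}$. Say that $j$ \emph{passes} if both runs accept. Reject if no $j$ passes.

\item[Step 2: Test a minor.] For each $j\in\{1,2,3\}$, use fresh samples to form points $z^0,\dots,z^s$, each the XOR of $t$ independent draws from $\cD_{d_j}$. Let $a=z^0$, and let $\pi(i)\in\{0,\dots,m\}$ be the integer with binary digits $z^1_i\oplus z^0_i,\dots,z^s_i\oplus z^0_i$. Let $\phi_j$ be the substitution $(a,\pi)$. Run $\mathcal A$ on $f\circ\phi_j$ with parameter $\eps/16$, and reject if it rejects.
\end{description}
If nothing has caused a rejection, accept.

\subsection{Query complexity}

We have $s=O(\log\log(4/\eps))$ and $t=O(\log(s+1))$, so $1/\gamma=O(1/\eps)$. The algorithm thus draws $O(1/\eps)$ samples, and Step 1 makes $O(1/\eps)$ non-adaptive queries. With the tester of Theorem~\ref{thm:small}(a), Step 2 makes $O(1/\eps+m^3)=O(1/\eps)$ queries. With the tester of Theorem~\ref{thm:small}(b), it makes $O(\log\log(4/\eps)/\eps)$ queries, and no query of the whole algorithm depends on an earlier answer.

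Theorems~\ref{thm:main} and~\ref{thm:na} therefore follow from Lemmas~\ref{lem:complete} and~\ref{lem:sound} below.

\subsection{Completeness}

\begin{lemma}\label{lem:complete}
If $f$ is a decision list, then Algorithm 2 accepts with probability $1$.
\end{lemma}
\begin{proof}
Every $f\circ\phi_j$ is a decision list, so Step 2 never rejects.

For Step 1, let $K=\hull(S_1\cup S_2\cup S_3)$. Each $d_j$ is supported on the free coordinates of $K$, so all samples given to {\sc Conj-Test} lie in $K$. By Theorem~\ref{thm:conj}(a), it suffices to find $j$ with $K\subseteq G_{d_j}$.

By Lemma~\ref{lem:side}, $F$ contains a side $D$ of $K$. If $D=K$, any $j$ works. Otherwise $D=K\cap\{x_p=\xi\}$ for a free coordinate $p$ of $K$, and two of the samples differ at $p$. These two samples come from at most two batches. Let $S_j$ be a different batch. Then $(d_j)_p=1$, so $K=D\cup(D\oplus d_j)\subseteq G_{d_j}$.
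\end{proof}

\subsection{Soundness}

Call $d$ \emph{good} if there is a subcube $C$ with $|G_d\triangle C|\le\gamma|G_d|$. If $d$ is not good, then $G_d$ has relative distance more than $\gamma$ from every conjunction, including the constant $0$. We write $f|_C$ for the restriction of $f$ to $C$, viewed as a function of the free coordinates.

\begin{lemma}\label{lem:good}
Suppose that $\reldist(f,\DL)\ge\eps$ and that $d$ is good, with subcube $C$. Then:
\begin{enumerate}
\item[(a)] $\dist(f|_C,\DL)\ge\eps/4$;
\item[(b)] the XOR of $t$ independent draws from $\cD_d$ is within total variation distance $2^{-t}+3t\gamma$ of $\cU_C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $G=G_d$. By \eqref{eq:D}, $|F\setminus C|\le|G\setminus C|\le2\gamma|F|$ and $|C|\le(1+\gamma)|G|\le3|F|$.

(a) Let $h$ be a decision list on the free coordinates of $C$. The function that equals $h$ on $C$ and $0$ elsewhere is a decision list. Hence
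\[
\eps|F|\le|F\setminus C|+\dist(f|_C,h)\,|C|\le\big(\eps/4+3\,\dist(f|_C,h)\big)|F| ,
\]
which gives $\dist(f|_C,h)\ge\eps/4$.

(b) By \eqref{eq:D}, $\cD_d=\frac12\cU_G+\frac12\cD'$ for some distribution $\cD'$. Obtain $\cD''$ from $\cD'$ by moving all mass outside $C$ to one point of $C$, and put $\cD^*=\frac12\cU_C+\frac12\cD''$. The distance between $\cU_G$ and $\cU_C$ is at most $|G\triangle C|/|G|\le\gamma$. The mass of $\frac12\cD'$ outside $C$ is at most $\cD_d(G\setminus C)\le2\gamma$. So $\cD_d$ and $\cD^*$ are within distance $3\gamma$, and replacing all $t$ draws by draws from $\cD^*$ costs at most $3t\gamma$.

With probability $1-2^{-t}$, at least one of the draws from $\cD^*$ uses the component $\cU_C$. The other draws are an even number of points of the affine subspace $C$, so adding them permutes $C$. In this event the XOR is uniform on $C$.
\end{proof}

\begin{lemma}\label{lem:sound}
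If $\reldist(f,\DL)\ge\eps$, then Algorithm 2 rejects with probability at least $0.88$.
\end{lemma}
\begin{proof}
The vector $d_j$ is independent of $S_j$. By \eqref{eq:D} and Theorem~\ref{thm:conj}(b), the probability that $j$ passes while $d_j$ is not good is at most $0.1^2$. So the probability that no $d_j$ is good and Step 1 does not reject is at most $0.03$.

Now fix the three batches and suppose that some $d_j$ is good, with subcube $C$. By Lemma~\ref{lem:good}(b), the tuple $(z^0,\dots,z^s)$ formed for this $j$ is within total variation distance
\[
(s+1)(2^{-t}+3t\gamma)\le0.01
\]
of a tuple of independent uniform points of $C$.

Consider such a uniform tuple. Each fixed coordinate $i$ of $C$ has $\pi(i)=0$, and $a_i$ is its value in $C$. On the free coordinates, all the $a_i$ and $\pi(i)$ are independent and uniform. Thus $f\circ\phi_j$ is distributed exactly as a random minor of $f|_C$ on $m$ variables. By Lemma~\ref{lem:good}(a) and Corollary~\ref{cor:dl}, it is $\eps/16$-far from $\DL$ with probability at least $0.97$. In that case $\mathcal A$ rejects with probability at least $0.95$.

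Altogether, the algorithm accepts with probability at most $0.03+0.01+0.03+0.05=0.12$.
\end{proof}

\end{document}
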